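# Timelike Liouville theory beyond charge neutrality: exact $k$-point functions at $b=1/\sqrt2$ and zero-mode divergence for all $b\in(0,1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** At $b=1/\sqrt2$, Chatterjee computed the timelike Liouville correlation functions with at most two antipodal insertions, and with a third insertion of charge $b$. We give an exact Fredholm determinant formula for any number of insertions in general position with arbitrary admissible charges. We then integrate the zero mode for non-antipodal two-point functions and non-resonant three-point functions. The result is not the timelike DOZZ formula. For $k\ge3$ insertions with $Q<\operatorname{Re}\alpha_j<0$, the zero-mode integral diverges at almost every configuration, even with a Gaussian cutoff. A separate argument shows that such divergence occurs for every $b\in(0,1)$. This disproves the conjectured decay of the Laplace transform of imaginary multiplicative chaos.

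## 1. Setting and previous results

Let $\sigma$ be the uniform probability measure on $\mathbb S^2$. Put $d(x,y)=\|x-y\|/2$, and let $\mathcal G=-\log d-\frac12$ be the mean-zero Green function. For $b\in(0,1)$ and $f\in L^1(\sigma)$ define
$$F_f(t)=\sum_{n\ge0}\frac{(-t)^n}{n!}\int\exp\Big(-4b^2\sum_{l<l'}\mathcal G(y_l,y_{l'})\Big)\prod_{l=1}^nf(y_l)\,d\sigma(y_l).$$
Take distinct points $x_1,\dots,x_k$ and charges with $\operatorname{Re}\alpha_j>-1/(2b)$. As in [1], the correlation function with zero mode $c$ is
$$\mathsf C(t)=\prod_{i<j}e^{-4\alpha_i\alpha_j\mathcal G(x_i,x_j)}\,F_f(t),\qquad f=e^{-4b\sum_j\alpha_j\mathcal G(x_j,\cdot)},\quad t=4\pi\mu e^{2bc}.\tag{1}$$

Put $Q=b-1/b$ and $w=(Q-\sum_j\alpha_j)/b$. The zero-mode integral is $\int e^{-2bwc}\,\mathsf C\,dc$. It is taken over $\mathbb R$, or over the Hankel contour $\mathcal U$ running from $i\pi/b+\infty$ through $i\pi/b$ and $0$ to $+\infty$. With the cutoff $e^{-\epsilon^2(\operatorname{Re}c)^2}$ inserted, these two integrals are denoted $C_\epsilon$ and $\tilde C_\epsilon$.

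The best previous results I know are the following.

* For positive integer $w$ (charge neutrality), the timelike DOZZ formula is proved in [2], following [3].
* Beyond neutrality, Chatterjee [1] treats $b=1/\sqrt2$ with $k\le1$, with two antipodal points, and with the points $-e_3,e_1,e_3$ when $\alpha_2=b$. These computations reduce to moments of a rotationally symmetric weight.
* For $b<1/\sqrt2$, $F_f$ is the Laplace transform of imaginary multiplicative chaos with parameter $\beta=2b$, tested against $f$. Usciati, Guillarmou, Rhodes and Santachiara [4] postulate that it decays like a power of $t$, and conjecture that the Hankel integral gives the DOZZ formula. Cerclé and Usciati [5, Conjecture 1] state the decay precisely, for a class of weights that includes (1) with real $\alpha_j>Q/2$. They derive Ward identities and BPZ equations from it.
* For determinantal Coulomb gases with point charges, exact formulas are known for integer charges [6] and in special non-integer cases [7]. Large-$n$ asymptotics with several non-integer charges are proved in [8].

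## 2. New results

In Theorems 1–3, $b=1/\sqrt2$. Write
$$\gamma_j=\sqrt2\,\alpha_j,\quad \Sigma=\sum_j\gamma_j=-1-w,\quad d_{ij}=d(x_i,x_j),\quad s=n-w,\quad \nu_j=s-1-\gamma_j .$$
Then $\mathsf C(t)=\sum_n(-t)^n\varphi_n$, where $\varphi_n=e^{n(n-1)/2+n\Sigma}\,Z_n\prod_{i<j}(e\,d_{ij}^2)^{\gamma_i\gamma_j}$ and
$$Z_n=\frac1{n!}\int\prod_{l<l'}d(y_l,y_{l'})^2\prod_{j,l}d(x_j,y_l)^{2\gamma_j}\prod_l d\sigma(y_l).$$

### 2.1 The exact formula

The points are in *general position* if no two are antipodal and none lies on the shorter great-circle arc between two others. Choose a stereographic coordinate in which $\infty$ lies on no great circle through two of them. Let $z_j$ be the coordinate of $x_j$, and let $z_j^*=-1/\bar z_j$ be its antipode.

For $i\ne j$, let $S_{ij}$ be the shorter great-circle arc from $z_i$ to $z_j^*$. Let $\chi_{ij}$ be the Möbius map sending $z_i,z_j,z_j^*$ to $0,1,\infty$. It maps $S_{ij}$ onto $[-\infty,0]$. With principal powers, the function
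$$g_j(z)=\bigg(\frac{1+z\bar z_j}{\sqrt{1+|z_j|^2}}\bigg)^{n}\prod_{i\ne j}\chi_{ij}(z)^{-\gamma_i}$$
is holomorphic in $\mathbb C$ off the star $T_j=\bigcup_iS_{ij}$.

Let $L_{ij}$ be a sufficiently thin, positively oriented loop around $S_{ij}$. It starts and ends at $z_j^*$, at small nonzero angles to the arc. On the disjoint union of these loops define
$$d\lambda(x)=\frac{g_j(x)}{g_i(x)}\frac{dx}{2\pi i}\quad(x\in L_{ij}),\qquad \mathsf k(x,y)=\frac{\delta_{jl}}{x-y}\quad(x\in L_{ij},\ y\in L_{lm}).$$
The kernel $\mathsf k$ is bounded, and $\lambda$ is finite when all $\operatorname{Re}\nu_j>-1$. Set
$$\Delta_n=\sum_{m\ge0}\frac1{m!}\int\det[\mathsf k(\xi_a,\xi_{a'})]_{a,a'=1}^m\,d\lambda(\xi_1)\cdots d\lambda(\xi_m).\tag{2}$$

**Theorem 1.** *Let $k\ge2$ points be in general position, and let $n\ge0$. On the domain where all $\operatorname{Re}\gamma_j>-1$ and $\operatorname{Re}\nu_j>-1$,*
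$$Z_n=\frac{G(s)^{2-k}}{\Gamma(s)^n}\prod_j\frac{G(s-\gamma_j)}{G(1+\gamma_j)}\prod_{i<j}d_{ij}^{-2\gamma_i\gamma_j}\cdot\Delta_n\tag{3}$$
*as meromorphic functions of $\gamma$. Here $G$ is the Barnes function.*

The condition on $\nu_j$ is automatic for $n\ge k-2$. For smaller $n$, (3) determines $Z_n$ by analytic continuation. We will also see that $\Delta_n-1$ is exponentially small in $n$. So (3) is a spherical analogue of the Borodin–Okounkov formula [9], and it gives Fisher–Hartwig asymptotics to all orders.

By (3), $\varphi_n=P(n)\Delta_n$, where
$$P(z)=e^{\sum_{i<j}\gamma_i\gamma_j+z(z-3-2w)/2}\,\frac{G(z-w)^{2-k}}{\Gamma(z-w)^z}\prod_j\frac{G(z-w-\gamma_j)}{G(1+\gamma_j)}.$$
The power of $\Gamma$ uses the standard branch of $\log\Gamma$ on $\mathbb C\setminus(-\infty,0]$.

### 2.2 Two- and three-point functions

Let $k=2$ with arbitrary positions, or $k=3$ with $x_3=-x_1$ and $x_2$ arbitrary. The second case includes the configuration of [1].

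Let $2\vartheta$ be the angle between $x_1$ and $x_2$, and put $(\vartheta_1,\vartheta_2,\vartheta_3)=(0,\vartheta,\pi/2)$. Let $I=(\vartheta,\pi/2)$ if $k=2$, and $I=(0,\pi/2)$ if $k=3$. Put $j(v)=1$ for $v>\vartheta$ and $j(v)=3$ for $v<\vartheta$. With a complex variable $z$ in place of $n$ in $\nu_j$, define
$$H_j(v)=|\sin(v-\vartheta_j)|^{\gamma_j}\,|\cos(v-\vartheta_j)|^{\nu_j},$$
$$d\Omega(u,v)=\frac{\sin\pi\gamma_{j(u)}\,\sin\pi\gamma_2}{\pi^2}\,\frac{H_2(u+\frac\pi2)}{H_{j(u)}(u+\frac\pi2)}\,\frac{H_{j(v)}(v)}{H_2(v)}\,\frac{du\,dv}{\cos(u-v)},$$
$$\Delta(z)=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{(I^2)^m}\det\bigg[\frac{\mathbf 1\{j(v_a)=j(u_{a'})\}}{\cos(v_a-u_{a'})}\bigg]_{a,a'=1}^m\prod_ad\Omega(u_a,v_a).\tag{4}$$

**Theorem 2.** *In these configurations, suppose that $Q<\operatorname{Re}\alpha_j<0$ for all $j$, that is, $-1<\operatorname{Re}\gamma_j<0$. Suppose also that $w\notin\mathbb Z$. Put $\varphi=P\Delta$ and*
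$$\mathcal A=(-1)^k\,\Gamma(w+3-k)\,e^{\sum_{i<j}\gamma_i\gamma_j-w(w+3)/2}\,\Delta(w)\prod_j\frac{G(-\gamma_j)}{G(1+\gamma_j)}.$$
*The function $\gamma\mapsto\Delta(w)$ is holomorphic and not identically zero, and the following hold.*

*(a) For $t>0$ and every non-integer $x_0>\operatorname{Re}w$,*
$$\mathsf C(t)=\sum_{0\le n<x_0}(-t)^n\varphi_n-\frac1{2i}\int_{x_0-i\infty}^{x_0+i\infty}\frac{\varphi(z)\,t^z}{\sin\pi z}\,dz.$$

*(b) As $t\to+\infty$, $\ \mathsf C(t)=t^w(\log t)^{k-3-w}(\mathcal A+o(1))$.*

*(c) If $\operatorname{Re}w<k-2$, then with $p=k-2-w$,*
$$\lim_{\epsilon\to0}\epsilon^p\,\tilde C_\epsilon=(1-e^{-2\pi iw})\,(4\pi\mu)^w\,2^{(p-3)/2}\,\Gamma(p/2)\,\mathcal A.$$
*If $\operatorname{Re}w<0$, the same holds for $C_\epsilon$ without the factor $1-e^{-2\pi iw}$.*

*(d) If $\operatorname{Re}w>k-2$, the integral over $\mathcal U$ converges absolutely without a cutoff, and it equals $0$.*

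The range of charges includes the physical lines $\alpha_j\in Q/2+i\mathbb R$. For two antipodal points, $\Delta=1$ and (c) reduces to the formula of [1].

For $k=3$, every argument of $\Upsilon_b$ in the timelike DOZZ formula [1, §2.4] has real part in $(0,b+1/b)$ in this range. That formula is therefore finite and nonzero. In contrast, the Hankel integral diverges for generic charges when $\operatorname{Re}w<1$, and vanishes when $\operatorname{Re}w>1$. In particular, blow-up as $\epsilon\to0$ does not by itself detect a DOZZ pole.

### 2.3 Divergence of the zero mode

Put $\rho=1/(1-b^2)$. We always have $\log|F_f(t)|\le C(1+|t|^\rho)$, by Lemma 8 below. Say that $F$ *explodes* if
$$\limsup_{T\to+\infty}T^{-\rho}\log\Big|\int_0^TF(t)\,dt\Big|>0.$$
If $\mathsf C$ explodes, its zero-mode integral over $[0,\infty)$ diverges even as an improper integral, with or without the Gaussian cutoff. Indeed, convergence and integration by parts would give $\int_0^T\mathsf C\,dt=O(e^{C\log^2T})$.

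**Theorem 3.** *Let $b=1/\sqrt2$ and $k\ge3$. For almost every configuration, $\mathsf C$ explodes for all charges with $Q<\operatorname{Re}\alpha_j<0$.*

**Theorem 4.** *Let $b\in(0,1)$. Fix any finite, possibly empty, set of insertions with real charges greater than $-1/(2b)$. Let $f_0$ be its weight in (1).*

*(a) There is $m_0(b)$ with the following property. If $m\ge m_0$ insertions of charge $1/(2b)$ are added, then $\mathsf C$ explodes for a set of their positions of positive Lebesgue measure.*

*(b) $F_{f_0e^u}$ explodes for all $u$ in a dense $G_\delta$ subset of $C^\infty(\mathbb S^2,\mathbb R)$.*

Either part disproves [5, Conjecture 1], in the round metric, for every $\beta\in(0,\sqrt2)$. In (a), the fixed insertions can be chosen with charges greater than $Q/2$ so that $w$ takes any prescribed real value.

The three-point conjecture of [4] itself concerns $b<1/\sqrt2$ and a different metric. It is not decided here.

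## 3. Proof of Theorem 1

We prove (3) for integer charges, show that both sides have the same complex zeros, and conclude by a growth argument.

Let $\mathcal P_n$ be the space of polynomials of degree less than $n$. Put
$$W(z,\bar x)=(1+z\bar x)^{-s}\prod_j[(z-z_j)(\bar x-\bar z_j)]^{\gamma_j},\qquad\langle p,q\rangle=\frac1\pi\int_{\mathbb C}p(z)\,q(\bar z)\,W(z,\bar z)\,d^2z.$$
Let $M$ be the matrix of this bilinear form on $\mathcal P_n$ in the monomial basis. Stereographic projection and Andréief's identity give
$$Z_n=\det M\,\prod_j(1+|z_j|^2)^{-n\gamma_j}.\tag{5}$$

### 3.1 The operator

General position has the following consequences.

* The arcs $S_{ij}$ and $S_{jm}$ are disjoint.
* Distinct arcs $S_{ij},S_{im}$ meet only at $z_i$. Distinct arcs $S_{ij},S_{mj}$ meet only at $z_j^*$.
* Each point $z_m$ or $z_m^*$ lies only on the arcs that end there.

Choose small simply connected neighbourhoods $U_j\Subset U_j'$ of $T_j$. Take the loops so thin that $L_{ij}\subset U_j$ and the closed disc bounded by $L_{ij}$ misses $\overline{U_i'}$. On the direct sum $\mathcal H$ of the Bergman spaces of the $U_j$, define
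$$(KX)_i=\sum_{j\ne i}K_{ij}X_j,\qquad (K_{ij}X_j)(z)=\int_{L_{ij}}\frac{X_j(x)}{z-x}\,d\lambda(x).$$

The operator $K$ factors through the restriction maps from $U_i'$ to $U_i$. These have geometrically decaying singular values, as one sees by mapping $U_i'$ to the unit disc. So the $m$th singular value of $K$ is at most $C\|\lambda\|\varrho^m$ for some $\varrho<1$. Thus $K$ is trace class and holomorphic in $\gamma$.

Since $K$ is an integral of rank-one operators, expanding its determinant gives $\det(1+K)=\Delta_n$. When all $\operatorname{Re}\gamma_j\ge0$ we have $\|\lambda\|\le e^{C(1+|\gamma|)}$. The singular value bound then gives
$$\log|\Delta_n|\le C(1+|\gamma|)^2.\tag{6}$$

### 3.2 Collapsing the loops

The $n$-dependent factor of $g_j/g_i$ is $(c_{ij}\tau)^n$, where
$$c_{ij}=\frac{1+z_i\bar z_j}{\sqrt{(1+|z_i|^2)(1+|z_j|^2)}},\qquad 0<|c_{ij}|<1,\qquad c_{ji}=\bar c_{ij}.\tag{7}$$
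Here $\tau$ is a Möbius coordinate mapping $S_{ij}$ onto $[0,1]$, with $\tau(z_i)=1$. For thin loops $\|\lambda\|$ is therefore exponentially small in $n$, and so is $\Delta_n-1$.

If $\operatorname{Re}\gamma_i<1$, we can collapse $L_{ij}$ to the arc $S_{ij}$, oriented from $z_j^*$ to $z_i$. This replaces $\chi_{ij}^{-\gamma_i}/(2\pi i)$ by $\pi^{-1}\sin(\pi\gamma_i)\,|\chi_{ij}|^{-\gamma_i}$.

Suppose moreover that $k\le3$ and the points lie on one great circle. Parametrize it by half the arc length, $v\in\mathbb R/\pi\mathbb Z$, with $x_j$ at $\vartheta_j$. The arcs have disjoint interiors. Off its own arc, $\chi_{ij}$ is positive on the circle, and
$$|\chi_{ij}|=\frac{|\sin(v-\vartheta_i)|}{d_{ij}\,|\cos(v-\vartheta_j)|}.$$
Cyclic products $\prod_a d\xi_a/(\xi_a-\xi_{a+1})$ are Möbius invariant. Passing to the coordinate $e^{2iv}$, we may therefore compute (2) with
$$\mathsf k=\frac{\delta_{jl}}{\sin(v-v')},\qquad d\lambda=\omega_{ij}\,\frac{\sin\pi\gamma_i}{\pi}\,\frac{H_j(v)}{H_i(v)}\,dv\quad\text{on }S_{ij},\tag{8}$$
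where
$$\omega_{ij}=e^{in\arg c_{ij}}\prod_{m\ne j}d_{mj}^{\gamma_m}\prod_{m\ne i}d_{mi}^{-\gamma_m},\qquad\omega_{ij}\omega_{ji}=1.$$

For $k=2$ we have $\Delta_n=\det(1-K_{12}K_{21})$. Write points of $S_{12}$ as $u+\pi/2$ and points of $S_{21}$ as $v$, with $u,v\in I$. The two kernels become $1/\cos(u-v)$ and $-1/\cos(v-u')$. The minus sign cancels against the opposite orientations of the two arcs. Hence $\Delta_n=\Delta(n)$ as defined in (4). In particular, $\Delta_n$ is real when $k=2$ and $\gamma_1,\gamma_2\in(0,1)$.

### 3.3 Integer charges

**Lemma 5.** *Formula (3) holds when all $\gamma_j$ are positive integers.*

*Proof.* The first step is the Gram determinant formula of [6]. Let $N=n+\Sigma$, and give $\mathcal P_N$ the squared norm $\pi^{-1}\int|p|^2(1+|z|^2)^{-N-1}d^2z$. The monomials are orthogonal, with $\|z^a\|^2=a!(N-1-a)!/N!$. Their Gram determinant is $V=G(s)^2\Gamma(s)^{-N}$.

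Let $h=\prod_j(z-z_j)^{\gamma_j}$, so that $M$ is the Gram matrix of $h,zh,\dots,z^{n-1}h$. For $0\le a<\gamma_j$, let $\kappa_{ja}\in\mathcal P_N$ represent the functional $p\mapsto p^{(a)}(z_j)/a!$.

Apply Jacobi's complementary minor identity to the unitriangular basis $1,\dots,z^{\Sigma-1},h,\dots,z^{n-1}h$. The first $\Sigma$ dual functionals are related to the Taylor functionals above by a confluent Vandermonde matrix. This gives
$$\det M=V\cdot\operatorname{Gram}(\kappa)\prod_{i<j}|z_i-z_j|^{-2\gamma_i\gamma_j}.\tag{9}$$

For a single $j$,
$$\operatorname{Gram}(\kappa_{j\cdot})=(1+|z_j|^2)^{\gamma_j\nu_j}\,\frac{\Gamma(s)^{\gamma_j}\,G(s-\gamma_j)}{G(1+\gamma_j)\,G(s)}.\tag{10}$$
For $z_j=0$ this follows from the monomial norms. The general case follows from rotation invariance, using (5) and (9) with one insertion and $\nu_j$ particles.

Let $E_j=\operatorname{span}_a\kappa_{ja}$, with orthogonal projection $\Pi_j$. Then
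$$\operatorname{Gram}(\kappa)=\det\big[\Pi_i|_{E_j}\big]_{i,j}\,\prod_j\operatorname{Gram}(\kappa_{j\cdot}).$$
The reproducing kernel is $N(1+z\bar x)^{N-1}$. Hence
$$E_j=(1+z\bar z_j)^{\nu_j}\mathcal P_{\gamma_j}=hg_j\mathcal R_j,\qquad\mathcal R_j=\operatorname{span}\{(z-z_j)^{-a}:1\le a\le\gamma_j\}.$$
The projection $\Pi_ip$ is the element of $E_i$ with the same first $\gamma_i$ Taylor coefficients at $z_i$ as $p$. It is therefore $hg_i$ times the principal part of $p/(hg_i)$ at $z_i$.

By residues, $K_{ij}X_j$ is the principal part of $g_jX_j/g_i$ at $z_i$. So $K$ has range in $\bigoplus_i\mathcal R_i$, and $\det[\Pi_i|_{E_j}]=\det(1+K)$. Now combine (5), (9) and (10). ∎

### 3.4 Both sides have the same zeros

In this subsection all $\operatorname{Re}\gamma_j>k$. For $X\in\mathcal H$, let $BX\in\mathcal P_n$ be the polynomial part at $\infty$ of $\sum_ig_i(KX)_i$. Regard $M$ as the map $p\mapsto\langle p,\cdot\rangle$ from $\mathcal P_n$ to $\mathcal P_n^*$.

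**Lemma 6.** *There is a bounded map $\Lambda:\mathcal H\to\mathcal P_n^*$, holomorphic in $\gamma$, such that $\Lambda(1+K)=MB$ and the map $(\Lambda,-M):\mathcal H\oplus\mathcal P_n\to\mathcal P_n^*$ is onto.*

*Proof.* We use primitives in $\bar z$ based at the insertions, as Lee and Yang do for planar orthogonal polynomials [10]. For $q\in\mathcal P_n$ and $z\notin T_j$, set
$$A_j(z)=\frac1\pi\int_{\mathbb C}\frac{q(\bar x)W(x,\bar x)}{z-x}\,d^2x-\int_{[z_j,z]}q(\bar x)\,W(z,\bar x)\,d\bar x.$$
The path $[z_j,z]$ is the shorter great-circle arc, and the branch of $W$ is continued from $x=z$. The path avoids $z^*$ and the other $z_m$. The form is regular at $x=\infty$, because $n-1+\Sigma-s=-2$.

Both terms have $\bar\partial$-derivative $q(\bar z)W(z,\bar z)$, and both are bounded near $z_j$. So $A_j$ is holomorphic on $\mathbb C\setminus T_j$. We need three further properties.

(i) At infinity the second term is $O(|z|^{-n-1})$. Hence
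$$A_j(z)=\sum_{a<n}\langle x^a,q\rangle\,z^{-a-1}+o(|z|^{-n}).$$

(ii) At small distance $r$ from $z_j^*$, the second term is bounded by
$$C\int_0^\pi u^{\operatorname{Re}\gamma_j}(u+r)^{-\operatorname{Re}s}\,du=O(r^{-\operatorname{Re}\nu_j}).$$
Since $g_j=O(r^{\operatorname{Re}\nu_j})$, the product $g_jA_j$ is bounded there.

(iii) Take a thin lune with vertices $z_j,z_j^*$ that contains $z_i$ and no other insertion. We may assume that it contains $L_{ij}\setminus\{z_j^*\}$. The lune slit along $S_{ij}$ is simply connected, and Cauchy's theorem gives there
$$A_i(z)-A_j(z)=\int_{[z_j,z_i]}q(\bar x)\,W(z,\bar x)\,d\bar x.\tag{11}$$
The right side is $\chi_{ij}(z)^{\gamma_i}$ times a function holomorphic in the whole lune. So $g_j(A_i-A_j)$ is holomorphic inside $L_{ij}$.

Define
$$(\Lambda X)(q)=\sum_j\frac1{2\pi i}\oint g_jA_jX_j\,dz,$$
where the $j$th contour surrounds $T_j$ within $U_j$. By (ii) we can shrink that contour to the loops $L_{ij}$. By (iii) we then obtain
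$$(\Lambda X)(q)=\sum_{i\ne j}\int_{L_{ij}}g_iA_iX_j\,d\lambda.$$

In $(\Lambda KX)(q)$, enlarge the $i$th contour to a large circle. This crosses the poles $z=x$ of the Cauchy kernels in $(KX)_i$, and their contribution is the sum just displayed. Therefore
$$(\Lambda KX)(q)=\sum_i\frac1{2\pi i}\oint_{|z|=R}A_i\,g_i(KX)_i\,dz-(\Lambda X)(q).$$
By (i), the first term equals $\langle BX,q\rangle$. This proves $\Lambda(1+K)=MB$.

For surjectivity, suppose that $q$ annihilates the ranges of $M$ and $\Lambda$. By (i), $g_jA_j\to0$ at infinity. Testing $\Lambda$ on polynomials $X_j$ shows that all Laurent coefficients of $g_jA_j$ at infinity vanish. So every $A_j$ is zero, and (11) vanishes.

Divide (11) by $\prod_m(z-z_m)^{\gamma_m}$ and differentiate repeatedly in $z$ at a fixed point. The integrand of (11) then annihilates every power of $\bar x/(1+z\bar x)$. Polynomials are dense in the continuous functions on an arc, so $q=0$. ∎

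**Lemma 7.** *If $(1+K)X=0$ and $BX=0$, then $X=0$.*

*Proof.* By shrinking the loop, $K_{ij}X_j$ extends holomorphically to the complement of $S_{ij}$. By Cauchy's formula, $K_{ij}X_j-g_jX_j/g_i$ is holomorphic inside $L_{ij}$.

The derivatives of $K_{ij}X_j$ of order at most $k$ are bounded near $z_j^*$. Indeed, the density is $O(|x-z_j^*|^{\operatorname{Re}\nu_j})$ with $\operatorname{Re}\nu_j>k$. For each $z$, one of two fixed loops with different opening angles satisfies $|z-x|\ge c|x-z_j^*|$. If $z$ is inside that loop, the extra term $g_jX_j/g_i$ also has bounded derivatives of these orders.

Extend $X_i=-(KX)_i$ in this way, and put $u_i=g_iX_i$. Across $S_{ij}$, the function $u_j$ changes by a constant factor, while $u_i+u_j$ is holomorphic. Arcs that meet at interior points have disjoint index pairs. Near $z_i$,
$$\sum_ju_j=g_i\sum_{j\ne i}\big(g_jX_j/g_i-K_{ij}X_j\big)$$
is holomorphic. Near each $z_j^*$ the sum is bounded. So $\sum_ju_j$ is entire and equals its polynomial part $-BX$. That is, $\sum_j u_j=0$.

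The jump relations also show that the span of the germs $u_j$ is preserved by analytic continuation in $\mathbb C\setminus\{z_m,z_m^*\}_m$. Suppose that its dimension is $r\ge1$. Since $\sum_j u_j=0$, there is a set $J$ of $r+1$ indices with $u_j\not\equiv0$.

Let $\mathcal W$ be the Wronskian of a basis. It is defined up to a constant factor, so $\mathcal W'/\mathcal W$ is single-valued. We have the following bounds.

* Near $z_i$, the span is generated by the $u_j$ with $j\ne i$. Each is $(z-z_i)^{-\gamma_i}$ times a holomorphic function. Hence $\mathcal W=O(|z-z_i|^{-r\operatorname{Re}\gamma_i})$.
* Near $z_j^*$, $\mathcal W$ is bounded. For $j\in J$ we can include $u_j$ in the basis, which gives $\mathcal W=O(|z-z_j^*|^{\operatorname{Re}\nu_j-r+1})$.
* At infinity, the $u_j$ are meromorphic and $O(|z|^{n-1})$. A basis with distinct degrees gives $\mathcal W=O(|z|^{r(n-r)})$.

Thus $\mathcal W'/\mathcal W$ is rational, and its residues at all other finite points are nonnegative. The residue theorem yields
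$$\sum_{j\in J}(\operatorname{Re}\nu_j-r+1)-r\operatorname{Re}\Sigma\le r(n-r).$$
This simplifies to $n+1+\sum_{j\notin J}\operatorname{Re}\gamma_j\le0$, a contradiction. ∎

Identify $\mathcal P_n$ and its dual with $\mathbb C^n$. By Lemma 6, $(\Lambda,-M)$ has, locally in $\gamma$, a holomorphic right inverse with components $R_1,R_2$. Then
$$\begin{pmatrix}1&0\\ \Lambda&-M\end{pmatrix}\mathcal E=\begin{pmatrix}1+K&R_1\\0&1\end{pmatrix},\qquad\text{where }\ \mathcal E=\begin{pmatrix}1+K&R_1\\B&R_2\end{pmatrix}.$$
This identity and Lemma 7 show that $\mathcal E$ is injective. As $\mathcal E-1$ is trace class, $\det\mathcal E\ne0$. Taking determinants, we conclude that $\Delta_n/\det M$ is holomorphic and has no zeros.

### 3.5 Conclusion of the proof

Let $Z_n'$ denote the right side of (3). By §3.4, $Z_n'=e^{\Theta}Z_n$ on $\{\operatorname{Re}\gamma_j>k\}$ for a holomorphic function $\Theta$. By Lemma 5, $\Theta\in2\pi i\mathbb Z$ at integer points.

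Fix $\gamma^0=(k+1,\dots,k+1)$ and a vector $v$ of positive integers. Put $\theta(\zeta)=\Theta(\gamma^0+\zeta v)$ for $\operatorname{Re}\zeta\ge0$. On this half-plane $|Z_n|\le1$. By (6) and Stirling's formulas, $\log|Z_n'|\le C(1+|\zeta|)^{5/2}$.

At a positive integer $\zeta=N$, Jensen's inequality gives $Z_n\ge e^{-CN}$. By subharmonicity, the mean of $-\log|Z_n|$ on the circle $|\zeta-N|=N$ is at most $CN$. Since $\operatorname{Re}\theta(N)=0$, the mean of $|\operatorname{Re}\theta|$ on this circle is $O(N^{5/2})$. The Schwarz integral formula then gives
$$|\theta'''(\zeta)|\le CN^{7/2}\,(N-|\zeta-N|)^{-4}\qquad(|\zeta-N|<N).$$

Taking $N=\lceil|\zeta|^2\rceil$ shows that $\theta$ is polynomially bounded on $\operatorname{Re}\zeta\ge1$. Taking $\zeta\in[N,N+3]$ shows that the third differences of $\theta$ at the integers tend to zero. They lie in $2\pi i\mathbb Z$, so they eventually vanish. Thus $\theta$ agrees with a quadratic polynomial at all large integers.

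By Carlson's theorem, a polynomially bounded holomorphic function on a right half-plane that vanishes at all large integers is zero. Hence $\theta$ is that polynomial. Since $v$ was arbitrary, $\Theta$ is a polynomial of degree at most $2$. Its real part vanishes at all large integer points, and hence on $\mathbb R^k$.

The identity $Z_n'=e^\Theta Z_n$ extends to the convex domain in the theorem. If $\gamma_m=0$, then $K_{mj}=0$ for all $j$, and $x_m$ drops out of $\Delta_n$. By §3.2, $e^\Theta$ is therefore real when two charges lie in $(0,1)$ and the others vanish. It also has modulus one there, so $\Theta$ is constant on every coordinate $2$-plane.

A polynomial of degree at most $2$ with this property is constant. By Lemma 5, $e^\Theta=1$. ∎

## 4. Proof of Theorem 2

### The determinant

The measure $\Omega$ is finite if all $\operatorname{Re}\gamma_j<1$ and $\operatorname{Re}\nu_j>-1$ and, when $k=3$, also $\operatorname{Re}(z+\gamma_2)>-1$. The last condition comes from the two corners where $\cos(u-v)=0$. At one of them the density behaves like $x^{-\gamma_1}y^{\nu_3}/(x+y)$, and $\nu_3-\gamma_1=z+\gamma_2$. The other corner is symmetric.

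The kernel in (4) is bounded, so the series converges by Hadamard's inequality.

For charges as in Theorem 2, these conditions hold on $\operatorname{Re}(z-w)\ge-\delta$, where $\delta=\frac12\min_j|\operatorname{Re}\gamma_j|$. The variable $z$ enters $\Omega$ only as the exponent of a number in $(0,1]$. Hence $\Delta$ is holomorphic and bounded on this half-plane, and $\Delta(w)$ is holomorphic in $\gamma$.

As $\gamma_2\to-1$ with $z=w$, the factor $\sin\pi\gamma_2$ forces $\|\Omega\|\to0$. So $\Delta(w)\to1$, and $\Delta(w)$ is not identically zero.

We claim that $\varphi_n=\varphi(n)$ for integers $n\ge0$ with $n\ge\operatorname{Re}w-\delta$. By analytic continuation in $\gamma$, it suffices to prove (3), with $\Delta(n)$ in place of $\Delta_n$, for real $\gamma_j\in(0,\frac12)$. For $k=2$ this is Theorem 1 and §3.2. The antipodal case follows by letting $\vartheta\to\pi/2$.

For $k=3$, move $x_3$ to $\vartheta_3=\pi/2+\eta$ with small $\eta>0$. This configuration is in general position. Taking a Schur complement,
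$$\Delta_n=\det\big(1+[K_{ij}-K_{i2}K_{2j}]_{i,j\in\{1,3\}}\big),\qquad K_{ii}=0.$$
Use (8) to expand this as a Fredholm series over $S_{13}$, $S_{31}$ and the products $S_{i2}\times S_{2j}$. The products carry the measure $-d\lambda(x)\,d\lambda(y)/\sin(x-y)$. As $\eta\to0$:

* The remaining Cauchy kernels, which belong to the indices $1$ and $3$, stay bounded.
* The arcs $S_{13},S_{31}$ shrink to points, and their masses tend to zero.
* The densities on the products are uniformly integrable. The worst singularity is $x^{-\gamma_i}/(x+y)$, at a corner.

By Hadamard's inequality we may pass to the limit term by term. In each surviving term, $S_{j2}$ and $S_{2j}$ carry equally many variables. The constants $\omega_{ij}$ and the orientation signs therefore cancel as in §3.2, and the limit is (4). Since $Z_n$ is continuous in the positions, the claim follows.

### Part (a)

We use the Mellin–Barnes argument of [1]. For $|\arg N|\le3\pi/4$,
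$$\log G(1+N+a)=\tfrac12(N+a)^2\log N-\tfrac34N^2-aN+\tfrac N2\log2\pi+O(\log|N|),$$
$$\log\Gamma(1+N)=(N+\tfrac12)\log N-N+\tfrac12\log2\pi+O(1/|N|).$$
Taking $N=z+\Sigma$ gives, for every $k$ and for large $z$ in any right half-plane,
$$P(z)=\exp\Big(-\tfrac z2\log z+\tfrac z2\log(2\pi/e)+O(\log|z|)\Big).\tag{12}$$
For $z=x+iy$ away from the integers, the integrand in (a) is therefore
$$O\big(|z|^{C-x/2}\,e^{Cx}\,e^{-3\pi|y|/4}\big).$$
Moving the line of integration to $+\infty$ and collecting residues proves (a). Since $\operatorname{Re}w>-1$, only poles at nonnegative integers are crossed.

### Part (b)

Let $A=\mathcal A/((-1)^k\Gamma(w+3-k))$. The functional equations of $\Gamma$ and $G$ give
$$\varphi(w+\zeta)=\zeta^{\,w+2-k+\zeta}\,(A+O(\zeta))\qquad(\zeta\to0).\tag{13}$$

Choose $\delta'\in(0,\delta)$ so that $[\operatorname{Re}w-\delta',\operatorname{Re}w)$ contains no integer. Move the line in (a) to $\operatorname{Re}z=\operatorname{Re}w-\delta'$, leaving a loop around the cut $[w-\delta',w]$. The residues crossed cancel the corresponding terms of the finite sum. The remaining terms and the new line contribute $O(t^{\operatorname{Re}w-\delta'})$.

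On the loop, substitute $z=w+\xi/\log t$. By (13), dominated convergence and Hankel's formula for $1/\Gamma$, the loop contributes
$$t^w(\log t)^{k-3-w}\Big(\frac{-\pi A}{\sin(\pi w)\,\Gamma(k-2-w)}+o(1)\Big).$$
By the reflection formula, the constant is $\mathcal A$.

### Part (c)

By (b), as $c\to+\infty$,
$$e^{-\sqrt2wc}\,\mathsf C=(4\pi\mu)^w(\sqrt2c)^{p-1}(\mathcal A+o(1)).$$
Also $\int_0^\infty c^{p-1}e^{-\epsilon^2c^2}dc=\frac12\Gamma(p/2)\,\epsilon^{-p}$. The two rays of $\mathcal U$ give the factor $1-e^{-2\pi iw}$. The vertical segment contributes $O(1)$, and so does the negative half-line when $\operatorname{Re}w<0$. This proves (c).

### Part (d)

Absolute convergence follows from (b). Let $z=w+\eta$ with small $\eta>0$, and use (a) with $x_0=\operatorname{Re}z$.

For $n<x_0$, the function $e^{\sqrt2(n-z)c}$ has integral zero over $\mathcal U$. The integral term in (a) is $O(\min(|t|^{x_0-\eta'},|t|^{x_0+\eta'}))$ for some $\eta'>0$, both for $t>0$ and for complex $t$ near $0$. For this term we can move the vertical segment of $\mathcal U$ to $-\infty$. Mellin inversion then gives
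$$\int_{\mathcal U}e^{-\sqrt2zc}\,\mathsf C\,dc=\frac{(4\pi\mu)^z}{\sqrt2}\,(1-e^{-2\pi iz})\,\frac{-\pi\varphi(z)}{\sin\pi z}.$$
Let $\eta\downarrow0$. The left side converges to the Hankel integral by dominated convergence. The right side tends to zero by (13). ∎

## 5. Proof of Theorem 3

For almost every configuration, the numbers $\pi$ and $\arg c_{ij}$, $i<j$, are rationally independent. Indeed, a relation would give
$$\prod_{i<j}\Big(\frac{1+z_i\bar z_j}{1+\bar z_iz_j}\Big)^{l_{ij}}=1$$
with integers $l_{ij}$ not all zero. By unique factorization, this is a nontrivial algebraic equation. Fix a configuration in general position with no such relation.

Collapse the loops in (2). Group the terms by the numbers $\mathbf m=(m_{ij})$ of variables on each arc. By (7), for $n\ge k$,
$$\Delta_n=\sum_{\mathbf m}c_{\mathbf m}^{\,n}\,J_{\mathbf m}(n),\qquad c_{\mathbf m}=\prod_{i\ne j}c_{ij}^{m_{ij}}.$$
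Here $n$ enters $J_{\mathbf m}$ only through factors $\tau^n$ with $\tau\in(0,1)$. So each $J_{\mathbf m}$ is holomorphic on $\operatorname{Re}z\ge k-\frac12$, and Hadamard's inequality gives $\sum_{\mathbf m}\sup|J_{\mathbf m}|<\infty$.

Let $\kappa=\sqrt\pi/e$ and $\psi(z)=\kappa^{-z}\,\Gamma(\frac{z+1}2)P(z)$. By (12), $\log|\psi(z)|=O(\log|z|)$ in this half-plane. Put
$$D_{\mathbf m}(y)=\sum_{n\ge k}\psi(n)J_{\mathbf m}(n)\,(c_{\mathbf m}y)^n,\qquad D=\sum_{\mathbf m}D_{\mathbf m}.$$
The Lindelöf integral
$$-\frac1{2i}\int_{\operatorname{Re}z=k-1/2}\frac{\psi(z)J_{\mathbf m}(z)\,(-c_{\mathbf m}y)^z}{\sin\pi z}\,dz$$
continues $D_{\mathbf m}$ to the complement of the ray $c_{\mathbf m}^{-1}[1,\infty)$. On any bounded set, $|c_{\mathbf m}y|\le\frac12$ for all but finitely many $\mathbf m$, and those terms have a holomorphic sum.

Let $\mathbf m^*$ have $m_{12}=m_{23}=m_{31}=m$ and all other entries zero. By rational independence, we can choose $m\ge1$ so that $y^*=1/c_{\mathbf m^*}$ satisfies $|\arg(-y^*)|<\pi/4$.

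If $c_{\mathbf m}$ has the same argument as $c_{\mathbf m^*}$, then $m_{ij}-m_{ji}=m^*_{ij}-m^*_{ji}$ for all $i,j$. This forces $\mathbf m\ge\mathbf m^*$ entrywise, so $|c_{\mathbf m}|<|c_{\mathbf m^*}|$ unless $\mathbf m=\mathbf m^*$. Hence $D-D_{\mathbf m^*}$ is holomorphic near the segment $[0,y^*]$.

The determinant in $J_{\mathbf m^*}$ is, up to sign, a product of three $m\times m$ Cauchy determinants. It equals the product of the squared Vandermonde determinants on the three arcs, times a continuous nonvanishing function. Substitute $\tau=1-r/n$ and use dominated convergence. Then $n^{3m^2-m(\gamma_1+\gamma_2+\gamma_3)}J_{\mathbf m^*}(n)$ tends to a nonzero multiple of
$$\prod_{i=1}^3\sin^m(\pi\gamma_i)\int_{\mathbb R_+^m}\prod_{a<a'}(r_a-r_{a'})^2\prod_ar_a^{-\gamma_i}e^{-r_a}\,dr_a.$$
Each integral equals $m!\prod_{a=0}^{m-1}a!\,\Gamma(a+1-\gamma_i)\ne0$.

So $D_{\mathbf m^*}$ has radius of convergence $|y^*|$. Its only possible singularity on that circle is $y^*$. Therefore $D$ is singular at $y^*$.

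On the other hand, for small $x>0$, termwise integration gives
$$\frac4{x^3}\int_0^\infty T\,e^{-T^2/x^2}\Big(\int_0^T\mathsf C(t)\,dt\Big)dT=\sum_{n\ge0}(-x)^n\,\Gamma\big(\tfrac{n+1}2\big)\varphi_n.$$
The right side is $D(-\kappa x)$ plus a polynomial. If $\mathsf C$ did not explode, the left side would be holomorphic in the whole sector $|\arg x|<\pi/4$. This contradicts the singularity at $y^*$. ∎

## 6. Proof of Theorem 4

This section is independent of §§3–5. Let $\mathcal M(f)=\exp\int\log|f|\,d\sigma$ be the geometric mean of $|f|$. We show that $\mathcal M(f)$ controls the growth of $F_f$. We then join positive weights to a negative one by a holomorphic family along which $\mathcal M$ barely increases.

**Lemma 8.** *There are $c_1,c_2>0$, depending only on $b$, with the following properties.*

*(i) If $\mathcal F\subset L^1$ is compact and $\mathcal M<M_0$ on $\mathcal F$, then $\log|F_f(t)|\le c_2(M_0|t|)^\rho+O(1)$, uniformly in $f\in\mathcal F$ and $t\in\mathbb C$.*

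*(ii) If $f\le0$ and $\mathcal M(f)>0$, then $\log F_f(t)\ge c_1(\mathcal M(f)\,t)^\rho$ for all large $t>0$.*

*Proof.* (i) With $P_\ell$ the Legendre polynomials, put
$$\mathcal G_\tau(x,y)=\frac12\sum_{\ell\ge1}\frac{2\ell+1}{\ell(\ell+1)}\,e^{-\tau\ell(\ell+1)}P_\ell(x\cdot y),$$
so that $\mathcal G_0=\mathcal G$. Positivity of the heat kernel gives $\mathcal G\ge\mathcal G_\tau-\tau/2$. Also $\mathcal G_\tau(x,x)\le\frac12\log(1/\tau)+C$ for $\tau\le1$.

Take $\tau=1/n$ and let $E=\sum_{l,l'}\mathcal G_\tau(y_l,y_{l'})\ge0$. Then
$$-4b^2\sum_{l<l'}\mathcal G(y_l,y_{l'})\le b^2n\log n+Cn-2b^2E.$$
Let $\psi$ be a real finite sum of spherical harmonics with mean zero. By Cauchy–Schwarz,
$$\sum_l\psi(y_l)\le C_\psi\sqrt E\le2b^2E+C'_\psi.$$
Hence the $n$th Taylor coefficient of $F_f$ has modulus at most
$$e^{C'_\psi}\,n^{-n/\rho}\Big(C\int|f|e^{-\psi}\,d\sigma\Big)^n,$$
where $C$ depends only on $b$.

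The infimum of $\int|f|e^{-\psi}d\sigma$ over such $\psi$ is $\mathcal M(f)$. To see this, approximate truncations of $\log|f|$ boundedly by finite sums of harmonics, and subtract the mean. By compactness, finitely many choices of $\psi$ suffice to make the integral less than $M_0$ throughout $\mathcal F$. Summing over $n$ proves (i).

(ii) All terms of the series are nonnegative. The sphere can be partitioned into $n$ cells of equal area and diameter at most $Cn^{-1/2}$ [11]. Restrict the $n$th integral to configurations with one point in each cell. The $n!$ orderings cancel the factor $1/n!$.

Take independent uniform points in the cells. Since $\mathcal G$ has mean zero, the expectation of $2\sum_{l<l'}\mathcal G(y_l,y_{l'})$ is minus the sum over cells of the average of $\mathcal G$ on cell $\times$ cell. It is thus at most $-\frac n2\log n+Cn$.

By Jensen's inequality, the $n$th coefficient is at least $(c\,\mathcal M(f))^n\,n^{-n/\rho}$. Now take $n=\lfloor(c\,\mathcal M(f)\,t/e)^\rho\rfloor$. ∎

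**Lemma 9.** *There is $\eta=\eta(b)>0$ with the following property. Let $\zeta\mapsto f_\zeta\in L^1$ be entire, with $f_{i\pi}\le0$ and $\mathcal M_*=\mathcal M(f_{i\pi})>0$. Let $0<\epsilon\le1$ and $R>7$ satisfy $\log(7/\epsilon)\le\eta\log R$. Suppose that $\mathcal M(f_\zeta)<2\mathcal M_*$ for $|\zeta|\le R$. Then, for a set of $\zeta\in[-\epsilon,\epsilon]$ of positive measure,*
$$\limsup_{T\to\infty,\ T\in\mathbb N}v_T(\zeta)\ge\frac{c_1}2,\qquad\text{where }\ v_T(\zeta)=(\mathcal M_*T)^{-\rho}\log\Big|\int_0^TF_{f_\zeta}(t)\,dt\Big|.$$

*Proof.* Each $v_T$ is subharmonic. By Lemma 8, $\liminf_T v_T(i\pi)\ge c_1$, and $v_T\le c_3:=2^\rho c_2+1$ on $|\zeta|\le R$ for large $T$.

Let $\omega$ be harmonic measure at $i\pi$ for the domain $\{|\zeta|<R\}\setminus[-\epsilon,\epsilon]$. The Green function of the complement of the segment, with pole at infinity, is at most $\log(7/\epsilon)$ at $i\pi$. It is at least $\log R$ on the circle $|\zeta|=R$. So the circle has $\omega$-measure at most $\eta$.

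Subharmonicity and the reverse Fatou lemma give
$$c_1\le c_3\eta+\int_{[-\epsilon,\epsilon]}\limsup_Tv_T\,d\omega.$$
Take $\eta=c_1/(2c_3)$. Since $\omega$ is absolutely continuous on the segment, the lemma follows. ∎

*Proof of Theorem 4(a).* Fix $R=R(b)$ admissible in Lemma 9 for $\epsilon=1$, and let $m\ge R^2$. For $q\in\mathcal P_m$ define, in a stereographic coordinate,
$$f_\zeta(z)=f_0(z)\,\frac{\big(e^{\zeta/2}z^m-e^{-\zeta/2}q(z)\big)\big(e^{\zeta/2}\bar z^m-e^{-\zeta/2}\overline{q(z)}\big)}{(1+|z|^2)^m}.$$
For real $\zeta$, this is a positive multiple of the weight (1) with added charges $1/(2b)$ at the roots of $z^m-e^{-\zeta}q$. At $\zeta=i\pi$,
$$f_{i\pi}=-f_0\,\frac{|z^m+q|^2}{(1+|z|^2)^m}\le0.$$

We have $\int\log|z-a|^2\,d\sigma(z)=\log(1+|a|^2)$. For $q=1$ and $|\zeta|\le R$ this gives
$$\frac{\mathcal M(f_\zeta)}{\mathcal M_*}=\cosh^m\Big(\frac{\operatorname{Re}\zeta}m\Big)\le e^{R^2/(2m)}<2.$$
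By continuity of roots, the strict inequality persists for $q$ in a neighbourhood of $1$.

For each such $q$, Lemma 9 shows that $F_{f_\zeta}$ explodes for a set of real $\zeta$ of positive measure. By Fubini's theorem, there is a real $\zeta$ for which it explodes for a set of $q$ of positive measure. The roots of $z^m-e^{-\zeta}q$ then range over a set of positive measure. ∎

*Proof of Theorem 4(b).* Let $\mathcal O$ be the set of $u$ such that, for infinitely many $T\in\mathbb N$,
$$\log\Big|\int_0^TF_{f_0e^u}(t)\,dt\Big|>2^{-\rho-2}c_1\big(\mathcal M(f_0e^u)\,T\big)^\rho.$$
This is a $G_\delta$ set, and $F_{f_0e^u}$ explodes for every $u\in\mathcal O$. It remains to show that any smooth $u_0$ can be approximated by elements of $\mathcal O$ in any $C^r$ norm.

Let $h_0$ be a smooth odd function on $\mathbb R$ that equals $1$ on $[1,\infty)$. For small $\delta>0$ put
$$h(y)=h_0(y\cdot e_3/\delta),\qquad g=-e^{-i\pi h}-1.$$
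Then $h$ has mean zero, $|g|\le2$, and $g$ vanishes outside a band of measure $\delta$. Define
$$f_\zeta=f_0\,e^{u_0+\zeta h}\Big(1+\frac\zeta\pi\operatorname{Im}g-\frac{\zeta^2}{\pi^2}\operatorname{Re}g\Big).$$
We have $f_{i\pi}=-f_0e^{u_0}$. For $R>7$ and $|\zeta|\le R$ we also have $\mathcal M(f_\zeta)\le R^{2\delta}\mathcal M_*$.

For small $\delta$, Lemma 9 therefore applies with $R=e^{1/\sqrt\delta}$ and $\epsilon=\delta^{r+1}$. For real $|\zeta|\le\epsilon$, we can write $f_\zeta=f_0e^u$ with $u$ smooth and $\|u-u_0\|_{C^r}=O(\delta)$. By Lemma 9, some such $u$ lies in $\mathcal O$. ∎
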